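\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\bR}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\im}{\mu_{*}}
\DeclareMathOperator{\Var}{Var}

\title{Empirical approximation for McKean--Vlasov processes:\\
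a short proof by restarting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Jiang and Li showed that weighted empirical measures of a monotone
McKean--Vlasov process, and of its self-interacting counterpart, approach the
invariant measure at a polynomial rate in Wasserstein distance. We give a short
elementary proof. Restarting the stationary dynamics from independent samples
produces a nearby process whose values at distant times are exactly independent.
Counting its visits to the cells of one grid then replaces all smoothing and
semigroup estimates. The proof covers the original classes of weights and the
multi-particle system, and it gives a larger exponent for a wider class of
initial laws.
\end{abstract}

\section{Introduction}

A single long trajectory of an ergodic Markov process $Z$ determines its
invariant measure, through the empirical measures
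\[
\cE_t[Z]:=\int_0^1\delta_{Z_{ts}}\md s .
\]
\citet{DJL} established a quantitative form of this principle for two equations
on $\bR^d$ that are not Markovian. These are the McKean--Vlasov SDE and the
self-interacting SDE
\begin{align}
\md X_t&=b(X_t,\cL_t[X])\md t+\sigma(X_t,\cL_t[X])\md W_t,\label{eq-mv}\\
\md Y_t&=b(Y_t,\cE_t[Y])\md t+\sigma(Y_t,\cE_t[Y])\md W_t,\label{eq-si}
\end{align}
where $W$ is a $d$-dimensional $(\cF_t)$-Wiener process and $\cL_t[X]$ is the law
of $X_t$. The purpose of this paper is to simplify the proof of their result.

Write $\cP_p$ for the probability measures on $\bR^d$ with finite $p$-th moment,
$\cW_2$ for the quadratic Wasserstein distance, and $\|\cdot\|$ for the Frobenius
norm. We keep the original hypothesis, which allows degenerate noise.

\begin{asmp}\label{assump}
The functions $b,\sigma$ on $\bR^d\times\cP_2$ are continuous and map bounded sets
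to bounded sets. For some $\alpha>\beta\ge0$, $\gamma,\rho>0$ and $K\ge0$, and for all
$x,y\in\bR^d$ and $\mu,\nu\in\cP_2$,
\begin{gather}
2\la b(x,\mu)-b(y,\nu),x-y\ra+\|\sigma(x,\mu)-\sigma(y,\nu)\|^2
\le-\alpha|x-y|^2+\beta\cW_2(\mu,\nu)^2,\label{eq-mono}\\
2\la b(x,\mu),x\ra+(1+\rho)\|\sigma(x,\mu)\|^2
\le-\gamma|x|^2+K[1+\rho+\mu(|\cdot|^2)].\label{eq-coer}
\end{gather}
\end{asmp}

Put
\[
\theta:=\frac{2\rho}{(d+4)(\rho+2)} .
\]

\begin{thm}\label{thm-01}
Suppose that Assumption~\ref{assump} holds and that $\im\in\cP_2$ is invariant
for~\eqref{eq-mv}. If $X_0$ has law $\nu\in\cP_2$, then
\[
\E\big[\cW_2(\cE_t[X],\im)^2\big]=O(t^{-\eps})\quad\text{for every }\eps<\theta .
\]
When $\sigma$ is bounded, every $\eps<2/(d+4)$ is allowed.
\end{thm}

\begin{thm}\label{thm-02}
For the same coefficients and any starting point $Y_0=y\in\bR^d$,
\[
\E\big[\cW_2(\cE_t[Y],\im)^2\big]=O(t^{-\eps})
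\quad\text{for every }\eps<(1-\beta/\alpha)\wedge\theta .
\]
\end{thm}

The corresponding statements of \citet{DJL} ask for $\nu\in\cP_{2+\rho}$, and have
the smaller exponents
\[
\kappa_0:=\frac{\rho}{(d+2)(\rho+2)}<\theta
\qquad\text{and}\qquad\frac1{d+2}<\frac2{d+4}.
\]
Their extensions to weighted empirical measures and to particle systems are
recovered in full in Section~\ref{sec-main}.
\smallskip

Following \citet{DJL}, we compare both equations with the Markovian SDE
\begin{equation}\label{eq-frozen}
\md Z_t=b(Z_t,\im)\md t+\sigma(Z_t,\im)\md W_t,
\end{equation}
driven by the same noise. The difficult step is to estimate the empirical measure
of $Z$. Contraction gives decay of correlations for Lipschitz observables, whereas
the elementary bounds on $\cW_2$ involve masses of sets. The original proof bridges
this gap by modifying the observables. It mollifies the measures, applies the density
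coupling lemma of \citet{HK}, and controls the densities by a gradient estimate for
the semigroup and a Poincar\'e-type inequality.

We modify the process instead. At each multiple of a time $L$, we start a new solution
of~\eqref{eq-frozen} from a fresh sample of $\im$, let it run for time $L$, and record
it for a further time $L$. The recorded process has marginals $\im$ and is
exponentially close to $Z$ as $L$ grows. Its values at times $2L$ or more apart are
independent. The variance of the mass it gives to any set can therefore be bounded
as for an independent sample, and the number of particles simply divides this variance.
\smallskip

We now place the argument among related works. The result of \citet{DJL} has been
developed for non-degenerate noise \citep{CD}, exponential weights \citep{DRSW}, and
time discretizations \citep{CP24,ABCK}. For the Markovian step, \citet{CP25} use
Gaussian smoothing, and \citet{ABCK} combine smoothing with the density coupling lemma.
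\citet{SWWZ} combine smoothing with the multiscale inequality of \citet{FG}.
\citet{PP} avoid smoothing. They insert bounds on masses of sets into the multiscale
inequality, and derive those bounds for the process itself from Poincar\'e-type
inequalities or from conditional convergence to equilibrium. Our proof needs neither
smoothing nor a multiscale decomposition, and uses no information on the transition
kernel beyond Assumption~\ref{assump}.

The individual tools are classical. Coupling with a process of finite dependence range
is a standard device for time series and iterated random functions
(cf.~\citealp{WS,BHS}). The grid estimate is the one-scale case of the partition method
(cf.~\citealp{Dudley,BLG,FG}), with a hypothesis of the kind isolated by \citet{PP}.
Starting the reference process in equilibrium also appears in \citet{CP24}. Our
contribution is to notice that restarting removes the analytic part of the proof, for
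all admissible weights and all particle numbers at once.
\smallskip

Section~\ref{sec-main} gives the general statements, Section~\ref{sec-markov} treats
equation~\eqref{eq-frozen}, and Section~\ref{sec-proofs} transfers the estimate to the
interacting equations.

\section{Main results}\label{sec-main}

From now on Assumption~\ref{assump} holds, $\im\in\cP_2$ is invariant
for~\eqref{eq-mv}, and $\kappa$ is any fixed number in $(0,\theta)$.
As in \citet{DJL}, solutions of the interacting equations are continuous adapted
processes whose second moments are locally bounded in time. The theorems concern any
such solution; we do not revisit the separate question of the existence of solutions
or of $\im$.

A \emph{weight} is a measurable family $\pi=(\pi_t)_{t\ge0}$ of probability measures
on $[0,1]$. For a process $U$, or an $N$-tuple of processes $\bm U=(U^1,\dots,U^N)$, set
\[
\cE^\pi_t[U]:=\int\delta_{U_{ts}}\,\pi_t(\mathrm ds),\quad
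\cL^\pi_t[U]:=\int\cL_{ts}[U]\,\pi_t(\mathrm ds),\quad
\cE^\pi_t[\bm U]:=\frac1N\sum_{i=1}^N\cE^\pi_t[U^i].
\]
For $\eps\in(0,1]$, the class $\Pi_1(\eps)$ consists of the weights with
\[
\limsup_{t\to\infty}\int s^{-\eps}\,\pi_t(\mathrm ds)<\frac\alpha\beta
\qquad(\alpha/0:=\infty),
\]
and the class $\Pi_2(\eps)$ of those with
\[
\limsup_{t\to\infty}\bigg[\int t^\eps\wedge s^{-\eps}\,\pi_t(\mathrm ds)
+\iint t^\eps\wedge|s-s'|^{-\eps}\,\pi_t(\mathrm ds)\pi_t(\mathrm ds')\bigg]<\infty .
\]
In the three theorems below, $\eps_1,\eps_2\in(0,1]$ and $\varpi\in\Pi_2(\eps_2)$, and
the estimates hold for all $t>0$ with $C$ independent of $t$.

\begin{thm}\label{thm-wmv}
Take $\pi\in\Pi_1(\eps_1)$, and let $X$ be a solution of
\[
\md X_t=b(X_t,\cL^\pi_t[X])\md t+\sigma(X_t,\cL^\pi_t[X])\md W_t
\]
with initial law in $\cP_2$. Then
$\E[\cW_2(\cE^\varpi_t[X],\im)^2]\le Ct^{-(\eps_1\wedge\kappa\eps_2)}$.
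\end{thm}

\begin{thm}\label{thm-wsi}
Take $\pi\in\Pi_1(\eps_1)\cap\Pi_2(\eps_2)$, and let $Y$ be a solution of
\[
\md Y_t=b(Y_t,\cE^\pi_t[Y])\md t+\sigma(Y_t,\cE^\pi_t[Y])\md W_t,\qquad Y_0=y\in\bR^d.
\]
Then $\E[\cW_2(\cE^\varpi_t[Y],\im)^2]\le Ct^{-(\eps_1\wedge\kappa\eps_2)}$.
\end{thm}

\begin{thm}\label{thm-multi}
Take $\pi\in\Pi_1(\eps_1)\cap\Pi_2(\eps_2)$, and let $\bm Y=(Y^1,\dots,Y^N)$ be a
solution of
\[
\md Y^i_t=b(Y^i_t,\cE^\pi_t[\bm Y])\md t+\sigma(Y^i_t,\cE^\pi_t[\bm Y])\md W^i_t,
\qquad Y^i_0=y^i\in\bR^d,
\]
with independent Wiener processes $W^i$. Then
\[
\E\big[\cW_2(\cE^\varpi_t[\bm Y],\im)^2\big]
\le CN^{-\kappa}t^{-(\eps_1\wedge\kappa\eps_2)}+Ct^{-(\eps_1\wedge\eps_2)},
\]
where $C$ depends on $N$ and the $y^i$ only through an upper bound for
$N^{-1}\sum_i|y^i|^2$.
\end{thm}

\begin{rmk}
The choice $\kappa=\kappa_0$ gives the three general theorems of \citet{DJL}
(Theorems 2.1--2.3 of the arXiv version).
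Theorems~\ref{thm-01} and~\ref{thm-02} are also special cases. Indeed, the constant weight
$\delta_1$ lies in $\Pi_1(1)$, while Lebesgue measure lies in $\Pi_1(\eps_1)$ for
$\eps_1<1-\beta/\alpha$ and in $\Pi_2(\eps_2)$ for $\eps_2<1$. If $\sigma$ is bounded,
then~\eqref{eq-coer} holds for every $\rho$ after increasing $K$, and
$\theta\to2/(d+4)$ as $\rho\to\infty$.
\end{rmk}

\section{Empirical measures of the Markovian SDE}\label{sec-markov}

We quote one standard fact: an SDE with continuous coefficients satisfying
\[
2\la b(x)-b(y),x-y\ra+\|\sigma(x)-\sigma(y)\|^2\le C|x-y|^2,\quad
2\la b(x),x\ra+\|\sigma(x)\|^2\le C(1+|x|^2)
\]
has a pathwise unique global strong solution \citep[Theorem 3.1.1]{PR}, which is
then also unique in law. This applies to~\eqref{eq-frozen}. A solution
of~\eqref{eq-mv} with constant law $\im$ solves~\eqref{eq-frozen}, so every solution
of~\eqref{eq-frozen} started with law $\im$ keeps that law.

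Enlarge the probability space by a product so that it carries independent
$\cF_0$-measurable variables $\xi^i_k$ ($1\le i\le N$, $k\ge0$) with law $\im$. Let $Z^i$
solve~\eqref{eq-frozen} with noise $W^i$ and $Z^i_0=\xi^i_0$. We drop the index $i$
when only one particle is involved. For random measures $m,m'$ put
\[
D(m,m'):=\big(\E[\cW_2(m,m')^2]\big)^{1/2}.
\]
By Minkowski's inequality, $D$ obeys the triangle inequality. Constants $C$ may change
from line to line, but do not depend on $t$ or $N$.

\begin{prop}\label{prop}
If $\varpi\in\Pi_2(\eps)$ with $\eps\in(0,1]$, then for all $t\ge0$ and $N\ge1$,
\[
D(\cE^\varpi_t[\bm Z],\im)^2\le CN^{-\kappa}(1+t)^{-\kappa\eps}.
\]
\end{prop}

We prepare the proof with three lemmas. The first collects the two uses of It\^o's
formula.

\begin{lem}\label{lem-ito}
Let $\md U_t=b(U_t,M_t)\md t+\sigma(U_t,M_t)\md W_t$ for $t\ge t_0$, where $M$ is
progressively measurable with values in $\cP_2$. Then
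\begin{equation}\label{eq-ito}
\E|U_t-Z_t|^2\le\me^{-\alpha(t-t_0)}\E|U_{t_0}-Z_{t_0}|^2
+\beta\int_{t_0}^t\me^{-\alpha(t-u)}D(M_u,\im)^2\md u .
\end{equation}
Moreover, $\im\in\cP_{2+\rho}$.
\end{lem}

\begin{proof}
By~\eqref{eq-mono}, the drift of $\me^{\alpha t}|U_t-Z_t|^2$ is at most
$\beta\me^{\alpha t}\cW_2(M_t,\im)^2$. Localization and Fatou's lemma
give~\eqref{eq-ito}.

Now let $U$ solve~\eqref{eq-frozen} with $U_0=0$, and put $p=2+\rho$.
By~\eqref{eq-coer}, the drift of $|U_t|^p$ is at most
$\frac p2|U_t|^\rho(C-\gamma|U_t|^2)\le C'-\gamma|U_t|^p$. The same localization, applied
to $\me^{\gamma t}|U_t|^p$, gives $\E|U_t|^p\le C'/\gamma$. By~\eqref{eq-ito} with
$M\equiv\im$, the law of $U_t$ tends to $\im$. Hence $\im(|\cdot|^p)\le C'/\gamma$.
\end{proof}

The second lemma carries the main idea.

\begin{lem}[restarting]\label{lem-restart}
For each $L>0$ there is a piecewise continuous process $\tilde Z$, determined by $W$ and
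$(\xi_k)_{k\ge0}$, such that for all $u,v\ge0$:
\begin{itemize}
\item[\rm(i)] $\tilde Z_u$ has law $\im$;
\item[\rm(ii)] $\E|\tilde Z_u-Z_u|^2\le4\im(|\cdot|^2)\,\me^{-\alpha L}$;
\item[\rm(iii)] $\tilde Z_u$ and $\tilde Z_v$ are independent if $v\ge u+2L$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z^{(k)}$ be the solution of~\eqref{eq-frozen} that starts from $\xi_k$ at time $kL$,
so that $Z^{(0)}=Z$. Define
\[
\tilde Z_u:=Z^{(k(u))}_u,\qquad k(u):=(\lfloor u/L\rfloor-1)\vee0 .
\]
Invariance gives (i). If $k(u)=0$, then $\tilde Z_u=Z_u$. Otherwise $u-k(u)L\ge L$, and
(ii) follows from~\eqref{eq-ito} with $M\equiv\im$ and $t_0=k(u)L$. Finally, $\tilde Z_u$
is a function of $\xi_{k(u)}$ and the increments of $W$ on $[k(u)L,u]$. If $v\ge u+2L$,
then $k(v)L>v-2L\ge u$. Thus $\tilde Z_u$ and $\tilde Z_v$ use different samples $\xi_k$
and disjoint time intervals, which proves (iii).
\end{proof}

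The third lemma turns variances of masses into a Wasserstein bound.

\begin{lem}[one grid]\label{lem-grid}
Let $\delta>0$, and let $m$ be a random probability measure such that
$\E m(B)=\im(B)$ and $\Var m(B)\le\delta\im(B)$ for every Borel set $B$. Then
$D(m,\im)^2\le C\delta^\theta$, where $C$ depends only on $d$, $\rho$ and
$\im(|\cdot|^{2+\rho})$.
\end{lem}

\begin{proof}
Since $\Var m(B)\le\E m(B)$, we may assume $\delta\le1$. Choose $r\le1\le R$ with
$r^2=R^{-\rho}=\delta^\theta$. For $|x|\le R$, obtain $Q(x)$ by rounding each coordinate
of $x$ towards zero to a multiple of $r$. For $|x|>R$, put $Q(x)=0$. The range $G$ of $Q$
lies in the closed ball of radius $R$ and has at most $(3R/r)^d$ points. Also
\[
|x-Q(x)|^2\le dr^2+R^{-\rho}|x|^{2+\rho}.
\]
Let $m^Q$ and $\im^Q$ be the images of $m$ and $\im$ under $Q$. Transporting by $Q$ and
using $\E m=\im$, we get
\[
D(m,m^Q)^2+D(\im^Q,\im)^2\le2\int|x-Q(x)|^2\,\im(\mathrm dx)\le C\delta^\theta .
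\]
To couple $m^Q$ with $\im^Q$, leave their common mass in place and move the rest, by a
distance at most $2R$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
D(m^Q,\im^Q)^2&\le2R^2\sum_{z\in G}\E\big|m^Q(\{z\})-\im^Q(\{z\})\big|\\
&\le2R^2\sum_{z\in G}\sqrt{\delta\,\im^Q(\{z\})}
\le2R^2(3R/r)^{d/2}\delta^{1/2}=2\cdot3^{d/2}\delta^\theta ,
\end{align*}
where the last equality is $\theta\big(1+\frac2\rho+\frac d{2\rho}+\frac d4\big)=\frac12$.
The triangle inequality finishes the proof.
\end{proof}

Two immediate observations will be used here and in the next section. Pairing points
with the same particle index and the same time shows that
\begin{equation}\label{eq-pair}
D(\cE^\varpi_t[\bm U],\cE^\varpi_t[\bm V])^2
\le\int\frac1N\sum_{i=1}^N\E|U^i_{ts}-V^i_{ts}|^2\,\varpi_t(\mathrm ds).
\end{equation}
Also, since $(1+ts)^{-\eps}\le t^{-\eps}(t^\eps\wedge s^{-\eps})\le 1$, every
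$\varpi\in\Pi_2(\eps)$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq-weight}
\int\frac{\varpi_t(\mathrm ds)}{(1+ts)^{\eps}}
+\iint\frac{\varpi_t(\mathrm ds)\varpi_t(\mathrm ds')}{(1+t|s-s'|)^{\eps}}
\le\frac C{(1+t)^{\eps}}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix $t$ and $N$, and set $n=N(1+t)^\eps$ and $L=1+\alpha^{-1}\log n$. Apply
Lemma~\ref{lem-restart} to each $Z^i$. The resulting processes $\tilde Z^i$ are
independent. Put $m=\cE^\varpi_t[\tilde{\bm Z}]$. By (ii) and~\eqref{eq-pair},
$D(\cE^\varpi_t[\bm Z],m)^2\le C/n$.

By (i), $\E m=\im$. The covariance of $\bm1_B(\tilde Z^i_u)$ and $\bm1_B(\tilde Z^i_v)$ is
at most $\im(B)$, and by (iii) it vanishes when $|u-v|\ge2L$. Therefore,
by~\eqref{eq-weight} and Markov's inequality,
\[
\Var m(B)\le\frac{\im(B)}N\,(\varpi_t\otimes\varpi_t)\big\{t|s-s'|<2L\big\}
\le\frac{C(1+2L)^\eps}{n}\,\im(B)\le\frac{CL}n\,\im(B).
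\]
Lemma~\ref{lem-grid} gives $D(m,\im)^2\le C(L/n)^\theta$. Since $\kappa<\theta<1$ and $L$
is logarithmic in $n$, both errors are at most $Cn^{-\kappa}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-wmv}--\ref{thm-multi}}\label{sec-proofs}

It remains to absorb the interaction. We use a weighted supremum norm, as is customary
for equations with delay. The next lemma plays the role of the comparison lemma of
\citet{DJL}.

\begin{lem}\label{lem-comp}
Let $\pi\in\Pi_1(\eps_1)$, $0<a\le\eps_1\le1$ and $\lambda,H\ge0$, and put
\[
w(t):=\lambda(1+t)^{-a}+(1+t)^{-\eps_1}.
\]
Suppose that $f,g\ge0$ are measurable, that $f$ is locally bounded, and that for all
$t\ge0$,
\begin{align}
f(t)&\le H\me^{-\alpha t}+\beta\int_0^t\me^{-\alpha(t-u)}g(u)^2\md u,\label{eq-f}\\
g(t)&\le\Big(\int f(ts)\,\pi_t(\mathrm ds)\Big)^{1/2}+Hw(t)^{1/2}.\label{eq-g}
\end{align}
Then $f\le Cw$, where $C$ depends only on $\alpha,\beta,\pi,\eps_1$ and $H$.
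\end{lem}

\begin{proof}
Choose $q\in(1,\alpha/\beta)$ and $T_0$ such that $\int s^{-\eps_1}\pi_t(\mathrm ds)\le q$
for $t\ge T_0$. Then choose $A\ge1$ so large that $1+T_0/A\le q$ and
$\beta q<\alpha-1/A$. The function $v(t):=w(t/A)$ satisfies $w\le v\le Aw$ and
\[
v(u)\le\Big(\frac{A+t}{A+u}\Big)^{\eps_1}v(t)\le\me^{(t-u)/A}v(t)
\qquad(0\le u\le t).
\]
Taking $u=0$ gives $\me^{-\alpha t}\le v(t)$. For $u=ts$, the fraction is at most
$s^{-1}\wedge(1+t/A)$. Using the first of these bounds for $t\ge T_0$ and the second for
$t<T_0$, we get $\int v(ts)\,\pi_t(\mathrm ds)\le qv(t)$ for all $t\ge0$.

Fix $T$ and let $S=\sup_{[0,T]}f/v<\infty$. By~\eqref{eq-g},
$g^2\le(\sqrt{qS}+H)^2v$ on $[0,T]$. Insert this into~\eqref{eq-f} and divide by $v(t)$
to obtain
\[
S\le H+\frac{\beta}{\alpha-1/A}\big(\sqrt{qS}+H\big)^2 .
\]
The coefficient of $S$ on the right is less than $1$, so $S$ is bounded independently
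of $T$.
\end{proof}

In the proofs below, $a=\eps_1\wedge\kappa\eps_2$. We shall also use that, for $c>0$,
\begin{equation}\label{eq-jensen}
\int(1+ts)^{-c}\,\varpi_t(\mathrm ds)\le C(1+t)^{-(c\wedge\eps_2)}.
\end{equation}
This follows from~\eqref{eq-weight}, by Jensen's inequality when $c<\eps_2$.

\begin{proof}[Proof of Theorem~\ref{thm-wmv}]
Let $f(t)=\E|X_t-Z_t|^2$ and $g(t)=\cW_2(\cL^\pi_t[X],\im)$. Lemma~\ref{lem-ito}
gives~\eqref{eq-f} with $H=f(0)$. If $s$ is drawn independently from $\pi_t$, then
$(X_{ts},Z_{ts})$ is a coupling of $\cL^\pi_t[X]$ and $\im$, which gives~\eqref{eq-g}.
Lemma~\ref{lem-comp} with $\lambda=0$ yields $f(t)\le C(1+t)^{-\eps_1}$.
By~\eqref{eq-pair}, \eqref{eq-jensen} and Proposition~\ref{prop} with $N=1$,
\[
D(\cE^\varpi_t[X],\im)^2\le2\int f(ts)\,\varpi_t(\mathrm ds)+2D(\cE^\varpi_t[Z],\im)^2
\le C(1+t)^{-a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-wsi} and~\ref{thm-multi}]
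Let $f(t)=\frac1N\sum_i\E|Y^i_t-Z^i_t|^2$, $g(t)=D(\cE^\pi_t[\bm Y],\im)$ and
$\lambda=N^{-\kappa}$. Averaging~\eqref{eq-ito} over $i$ gives~\eqref{eq-f} for any
$H\ge\frac2N\sum_i|y^i|^2+2\im(|\cdot|^2)$. After increasing $H$, we also
have~\eqref{eq-g}: pass through $\cE^\pi_t[\bm Z]$ by the triangle inequality, and
apply~\eqref{eq-pair} and Proposition~\ref{prop} to the weight $\pi\in\Pi_2(\eps_2)$.
Hence $f\le Cw$ by Lemma~\ref{lem-comp}. Applying the same two estimates to $\varpi$, and
then~\eqref{eq-jensen}, we find
\begin{align*}
D(\cE^\varpi_t[\bm Y],\im)^2
&\le C\int w(ts)\,\varpi_t(\mathrm ds)+CN^{-\kappa}(1+t)^{-\kappa\eps_2}\\
&\le CN^{-\kappa}(1+t)^{-a}+C(1+t)^{-(\eps_1\wedge\eps_2)}.
\end{align*}
This is Theorem~\ref{thm-multi}. Since $a\le\eps_1\wedge\eps_2$, the case $N=1$ is
Theorem~\ref{thm-wsi}.
\end{proof}

\begin{rmk}
The proofs are now complete. We add that the value of $\theta$ came only from
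Lemma~\ref{lem-grid}, and that it can be improved by quoting a known inequality. Let
$B_0=(-1,1]^d$ and $B_j=2^jB_0\setminus2^{j-1}B_0$ for $j\ge1$, and let $\mathcal Q_\ell$
be the partition of $B_0$ into $2^{d\ell}$ dyadic cubes. Lemmas 5 and 6 of \citet{FG} give,
for $\mu,\nu\in\cP_2$,
\[
\cW_2(\mu,\nu)^2\le C\sum_{j,\ell\ge0}4^{j-\ell}
\sum_{F\in\mathcal Q_\ell}\big|(\mu-\nu)(2^jF\cap B_j)\big| .
\]
For the pair $(m,\im)$ of Lemma~\ref{lem-grid} and $0<\theta'\le1/2$, the inner sum has
mean at most
\[
2\im(B_j)\wedge\big(2^{d\ell}\delta\,\im(B_j)\big)^{1/2}
\le C(2^{d\ell}\delta)^{\theta'}2^{-j(2+\rho)(1-\theta')}.
\]
The double series converges if
$\theta'<\theta_*:=\frac12\wedge\frac2d\wedge\frac{\rho}{\rho+2}$. Consequently
Theorems~\ref{thm-wmv}--\ref{thm-multi} hold for every $\kappa<\theta_*$. This threshold is
the exponent that \citet{FG} obtain for independent samples.
\end{rmk}

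\end{document}
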